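# Fukuhara's period basis and Hecke formula: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukuhara proved that the periods $r_{4i\pm1}$ form a basis of the dual of the space of level-one cusp forms. He deduced explicit matrices for the Hecke operators in terms of Bernoulli numbers and divisor sums. We give short proofs of both results. The first follows by separating even and odd powers in one polynomial identity modulo 2. The second follows from Euler's beta integral.

## 1. Statements and earlier work

Let $w\ge2$ be even, and put $k=w+2$ and $\tilde n=w-n$. Let $\mathcal S_k$ be the space of cusp forms of weight $k$ for $\Gamma=SL_2(\mathbb Z)$. For $f\in\mathcal S_k$ put
$$r_n(f)=\int_0^{i\infty}f(z)z^n\,dz,\qquad P_f(x)=\int_0^{i\infty}f(z)(z-x)^w\,dz .$$
For any function $g$, write $g^\pm(x)=\frac12(g(x)\pm g(-x))$.

Let $d_w=\lfloor k/12\rfloor-1$ if $12\mid w$, and $d_w=\lfloor k/12\rfloor$ otherwise. Let $I=\{4i\pm1:1\le i\le d_w\}$, with the plus sign if $4\mid w$ and the minus sign otherwise. Equivalently,
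$$I=\{e-1:\ 4\le e\le k/3,\ \ e\equiv k \!\!\pmod 4\}.\tag{1}$$

**Theorem A** (Fukuhara [F, Theorem 2.2]). *The periods $r_n$, $n\in I$, form a basis of $\mathcal S_k^*$. Every odd period is a rational linear combination of them.*

To state the Hecke formula, let $H_m$ be the set of integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $m\ge1$. For $0<n<w$ put
$$R_n(z)=\frac1{\kappa_n}\sum_{\gamma\in\Gamma}\frac1{(az+b)^{n+1}(cz+d)^{\tilde n+1}},\qquad \kappa_n=(-1)^{n+1}2\pi i\binom wn .$$
We use the basic property of this kernel ([C], [KZ]): the series converges absolutely to a cusp form, and its Petersson products are $(f,R_n)=(-1)^{n+1}\rho_w\,r_n(f)$ for a constant $\rho_w\neq0$. Thus Theorem A also says that the $R_n$, $n\in I$, form a basis of $\mathcal S_k$.

Put $p_\gamma(x)=(ax+b)^{\tilde n}(cx+d)^n$ and $\beta_j(x)=B_{j+1}(x)/(j+1)$, where $B_j(x)$ is the Bernoulli polynomial and $B_j=B_j(0)$. With $\sigma_j(m)=\sum_{a\mid m}a^j$, define
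$$G(x)=\sum_{ad=m,\ a>0}\Big((-1)^nd^{\tilde n}\beta_n(ax)-d^n\beta_{\tilde n}(ax)\Big),\qquad C=\sigma_{w+1}(m)\frac{k}{B_k}\beta_n(0)\beta_{\tilde n}(0),$$
$$S_n^m(x)=\frac12\sum_{\gamma\in H_m,\ abcd<0}\operatorname{sgn}(ab)\,p_\gamma(x)+G(x)+(-1)^nx^wG(1/x)+C(1-x^w).\tag{2}$$
This is Fukuhara's polynomial $S^m_{w,n}(1,x)$. Note that $C=0$ for even $n$. For two polynomials, let $\langle\ ,\ \rangle$ denote the dot product of their coefficient vectors.

**Theorem B** (Fukuhara [F, Theorems 2.8 and 2.9]).

(i) *If $0<n<w$ and $f=T_mR_n$, then $P_f^\pm=-S_n^m$, where $\pm$ is the sign of $(-1)^{n+1}$.*

(ii) *The matrix of $T_m$ in the basis $(R_n)_{n\in I}$ is*
$$\big[\langle S_i^1,S_j^1\rangle\big]_{i,j\in I}^{-1}\ \big[\langle S_i^1,S_j^m\rangle\big]_{i,j\in I}.$$

(iii) *For odd $n$, the coefficient of $x^{w-\nu}$ in $S_n^m$ is*
$$\big(1+(-1)^\nu\big)\sum_{\mu=1}^{m-1}\sigma_{\tilde n-\nu}(\mu)\,\sigma_{\nu-n}(m-\mu)\sum_{s}\binom{\tilde n}{\nu-s}\binom ns\mu^s(\mu-m)^{n-s}+g_\nu-g_{w-\nu}+C(\delta_{\nu,w}-\delta_{\nu,0}),$$
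*where terms with a vanishing binomial coefficient are omitted, and*
$$g_\nu=\frac{m^{\tilde n}}{n+1}\binom{n+1}{\nu}B_{n+1-\nu}\,\sigma_{\nu-\tilde n}(m)+\frac{m^{n}}{\tilde n+1}\binom{\tilde n+1}{\nu}B_{\tilde n+1-\nu}\,\sigma_{\nu-n}(m).$$

The remark at the end of Section 4 corrects the scaling of the basis stated in the arXiv text of [F].

### Earlier proofs

Fukuhara's proof of Theorem A occupies §§3–7 of [F]. He reduces a matrix of period relations modulo 2 and row-reduces it using the self-similarity of Pascal's triangle. The argument has cases according to $w \bmod 12$ and the position of $w$ among the powers of 2, and small weights are checked separately. It assumes the Eichler–Shimura theorem and the dimension formula.

Lam [L] and Wang [W] recently proved the stronger result that any $d_w$ distinct periods $r_n$ with $0\le n<w/2$ form a basis. Lam uses an explicit basis of $\mathcal S_k$, the monotonicity of $j(iy)$, total positivity of hyperbolic kernels, and the integral Cauchy–Binet formula. Wang's proof is the simplest earlier one I know. It bounds the zeros of $f(iy)$ by Riemann–Roch, for which the valence formula suffices at level one. It then transfers this bound to the Mellin transform by means of Chebyshev systems.

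Fukuhara's proof of Theorem B occupies §§8–14 of [F]. It assumes the case $m=1$ of (i), which is a theorem of Kohnen and Zagier [KZ], as well as his earlier theory of Dedekind symbols and their Hecke operators. Related formulas were obtained by Zagier [Z1] using Rankin's method, and at higher level by Fukuhara and Yang [FY].

### What is new

The theorems are Fukuhara's. The contribution here is their proofs.

* For Theorem A we keep his idea of reducing modulo 2, but apply it to a functional equation. The equation splits into $F(x)=F(x+1)$ and $F(x)=x^kF(1/x)$, from which the set (1) can be read off. There are no cases, determinants or Chebyshev systems, and no count of the zeros of a modular form. The dimension formula is a consequence rather than an input. The argument gives the rationality assertion as well, but not the more general theorem of Lam and Wang.
* For Theorem B, one beta integral treats all $m$ and both parities of $n$ at once. The Kohnen–Zagier formula is proved along the way, and no Hecke action on Dedekind symbols or period polynomials is needed.

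## 2. The Eichler integral

This section is standard. We include proofs so that Theorem A rests on no quoted result about periods.

For $f=\sum_{l\ge1}a_f(l)e^{2\pi ilz}\in\mathcal S_k$ and real $x$, put
$$\Phi_f(x)=\int_x^{x+i\infty}f(z)(z-x)^w\,dz .$$
Since $y^{k/2}|f(x+iy)|$ is bounded and $f$ decays exponentially at $i\infty$, the function $\Phi_f$ is continuous and has period 1. Its Fourier series is
$$\frac{w!}{(-2\pi i)^{w+1}}\sum_{l\ge1}\frac{a_f(l)}{l^{w+1}}e^{2\pi ilx}.\tag{3}$$
For rational $x\ne0$, the substitution $z\mapsto-1/z$ gives $x^w\Phi_f(-1/x)=\int_x^0f(z)(z-x)^wdz$. Hence, by continuity,
$$\Phi_f^\pm(x)-x^w\Phi_f^\pm(-1/x)=P_f^\pm(x)\qquad(x\in\mathbb R,\ x\neq0).\tag{4}$$

**Each of $P_f^+$ and $P_f^-$ determines $f$.** Suppose that $P_f^\pm=0$, and let $M=\sup|\Phi_f^\pm|$. This supremum may be taken over $0<|x|\le\frac12$, so (4) gives $M\le2^{-w}M$. Thus $M=0$, and $f=0$ by (3).

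**The three-term relation** (compare [LZ]). Write $P=P_f^-$ and $\psi=\Phi_f^-$. Then (4) reads $P(x)=\psi(x)+x^w\psi(1/x)$. As $\psi$ is odd and periodic, $\psi(\frac1{x+1})+\psi(\frac x{x+1})=0$. Therefore
$$P(x)=x^wP(1/x),\qquad P(x)=P(x+1)+x^wP(1+1/x).$$
By the first identity, the polynomial $F=-xP$ is
$$F(x)=\sum_{n\text{ odd}}\binom wn r_n(f)\,x^{n+1}.\tag{5}$$
By the second, it satisfies
$$(x+1)F(x)=xF(x+1)+x^kF(1+1/x).\tag{6}$$

## 3. Proof of Theorem A

**Lemma.** *Let $F=u_2x^2+u_4x^4+\dots+u_wx^w$ satisfy (6), where the $u_j$ are integers, not all even. Let $e$ be the least index with $u_e$ odd. Then $4\le e\le k/3$ and $e\equiv k\pmod 4$.*

*Proof.* Comparing coefficients of $x^k$ in (6) gives $F(1)=0$. Putting $x=1$ then gives $F(2)=0$. Since $F(2)\equiv4u_2\pmod{16}$, the coefficient $u_2$ is even. So $e\ge4$.

Now work in $\mathbb F_2[x]$. Since $(x+1)^2=x^2+1$, all three of $F(x)$, $F(x+1)$ and $x^kF(1+1/x)$ are polynomials in $x^2$. Separating the odd and even powers of $x$ in (6) therefore gives
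$$F(x)=F(x+1),\qquad F(x)=x^kF(1+1/x)=x^kF(1/x).$$
By the second identity, $\deg F=k-e$. By the first, the roots of $F$ in $\overline{\mathbb F}_2$ come in pairs $\{\alpha,\alpha+1\}$ of equal multiplicity. Each multiplicity is even, because $F$ is a square. Hence $4\mid k-e$. The pair $\{0,1\}$ has multiplicity $e$, so $2e\le k-e$. ∎

*Proof of Theorem A.* Consider (6), together with the conditions $u_{n+1}=0$ for $n\in I$, as a homogeneous linear system in $u_2,u_4,\dots,u_w$. Its coefficients are integers. If it had a nonzero complex solution, it would have an integer solution with greatest common divisor 1. The Lemma and (1) exclude this.

Consequently, if $r_n(f)=0$ for all $n\in I$, then the polynomial (5) vanishes, and so $f=0$. Thus these $d_w$ periods span $\mathcal S_k^*$.

The $d_w$ cusp forms $\Delta^iE_{k-12i}$, $1\le i\le d_w$, have distinct orders at infinity. Here $\Delta$ is the discriminant, $E_j$ is the Eisenstein series, and $E_0=1$. So $\dim\mathcal S_k\ge d_w$, and the periods form a basis.

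Finally, since the system has only the zero solution, each coordinate $u_j$ is a rational combination of the linear forms in the system. Evaluating this on (5) gives the rationality assertion. ∎

*Example.* For $f=\Delta$, the polynomial (5) is proportional to
$$4x^2-25x^4+42x^6-25x^8+4x^{10}\equiv x^4(x+1)^4\pmod 2 .$$
Here $e=4$ and $I=\{3\}$.

## 4. Proof of Theorem B

Fix $m$ and $n$, let $f=T_mR_n$, and let $\pm$ be the sign of $(-1)^{n+1}$. We shall write down $\Phi_f^\pm$ explicitly and apply (4). The function $D$ below is Fukuhara's Dedekind symbol, read as a function of a real variable. The idea of recognizing such a sum as an Eichler integral comes from Zagier's work on powers of quadratic polynomials [Z2]; see also [B].

Put
$$\phi_\gamma(z)=\frac{m^{w+1}}{(az+b)^{n+1}(cz+d)^{\tilde n+1}},\qquad \lambda=(-1)^{n+1}\frac{n!\,\tilde n!}{(w+1)!}.$$
By definition, $T_mg(z)=m^{w+1}\sum_{\gamma\in\Gamma\backslash H_m}(cz+d)^{-k}g(\gamma z)$. The summand of $R_n$ is $(cz+d)^{-k}(\gamma z)^{-n-1}$, so
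$$f=\kappa_n^{-1}\sum_{\gamma\in H_m}\phi_\gamma .\tag{7}$$

For $z$ in the upper half-plane, write $\mathcal Lg(z)=\int_{\mathbb R}g(t)(z-t)^{-k}dt$. Recall Lipschitz's formula
$$\sum_{b\in\mathbb Z}(z+b)^{-j-1}=\frac{(-2\pi i)^{j+1}}{j!}\sum_{l\ge1}l^je^{2\pi ilz}\qquad(j\ge1).$$
If $g$ is locally integrable and has period 1, with Fourier coefficients $\hat g(l)$, it gives
$$\mathcal Lg(z)=\frac{(2\pi i)^k}{(w+1)!}\sum_{l\ge1}l^{w+1}\hat g(l)e^{2\pi ilz}.\tag{8}$$

### Step 1. The beta integral

For $\gamma\in H_m$ with $ac\ne0$, put
$$q_\gamma(t)=\tfrac12\big(\operatorname{sgn}(t+b/a)-\operatorname{sgn}(t+d/c)\big)\,p_\gamma(t).$$
This function is supported between the two roots of $p_\gamma$ and does not change sign. We have
$$\mathcal Lq_\gamma(z)=\int_{-b/a}^{-d/c}\frac{p_\gamma(t)\,dt}{(z-t)^k}=(-1)^{n+1}\phi_\gamma(z)\int_0^\infty\frac{s^{\tilde n}\,ds}{(1+s)^k}=\lambda\phi_\gamma(z).\tag{9}$$
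To see this, substitute $s=-\frac{(at+b)(cz+d)}{(ct+d)(az+b)}$ for large real $z$, and continue analytically in $z$. Multiplying (9) by $z^k$ and letting $z\to\infty$ gives
$$\int_{\mathbb R}q_\gamma=\lambda m^{w+1}a^{-n-1}c^{-\tilde n-1}.$$

Let $A=\frac12\sum_{ac\ne0}q_\gamma$. The translation $t\mapsto t+1$ permutes its terms, by adding the first column of $\gamma$ to the second. A first column $(a,c)$ occurs exactly when $h=\gcd(a,c)$ divides $m$, and it then accounts for $h$ translation orbits. Hence
$$\int_0^1A=\frac\lambda2\,\sigma_{w+1}(m)\sum_{\substack{ac\ne0\\ \gcd(a,c)=1}}\frac1{a^{n+1}c^{\tilde n+1}}=-C.\tag{10}$$
Indeed, the last sum is $0$ for even $n$ and $4\zeta(n+1)\zeta(\tilde n+1)/\zeta(k)$ for odd $n$, and $\zeta(j)=-(2\pi i)^jB_j/(2\cdot j!)$ for even $j\geq2$.

The same computation with absolute values shows that $\sum|q_\gamma|$ is integrable over a period. This justifies (10), shows that $A$ converges absolutely almost everywhere, and allows us to apply $\mathcal L$ term by term.

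### Step 2. The Eichler integral of $f$

Define $\bar G$ like $G$, with $\beta_j$ replaced by its periodic version
$$\bar\beta_j(t)=\beta_j(t-\lfloor t\rfloor)=-j!\sum_{l\ne0}\frac{e^{2\pi ilt}}{(2\pi il)^{j+1}}.$$
By (8) and Lipschitz's formula,
$$\mathcal L\bar G(z)=\lambda\sum_{ad=m,\ a>0}\ \sum_{b\in\mathbb Z}\left(\frac{(-1)^{n+1}a^{w+1}d^{\tilde n}}{(az+b)^{\tilde n+1}}+\frac{a^{w+1}d^{n}}{(az+b)^{n+1}}\right).$$
The two summands are $\phi_\gamma(z)$ for $\gamma=\left(\begin{smallmatrix}0&-d\\a&b\end{smallmatrix}\right)$ and $\gamma=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$. Up to sign, these are exactly the matrices omitted from $A$.

Put $D=A+\bar G+C$. Then (9), (7), (3) and (8) give
$$\mathcal LD=\frac\lambda2\sum_{\gamma\in H_m}\phi_\gamma=\frac{\pi i}{w+1}\,f=-\mathcal L\Phi_f^\pm .$$
By (8), the functions $D$ and $-\Phi_f^\pm$ have the same Fourier coefficients of positive index. Both have mean zero, by (10) and (3). Both satisfy $g(-t)=(-1)^{n+1}g(t)$; for $A$, this follows by replacing $(b,c)$ with $(-b,-c)$. So all their Fourier coefficients agree, and
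$$D=-\Phi_f^\pm\quad\text{almost everywhere.}\tag{11}$$

### Step 3. Proof of (i)

By (4) and (11), it suffices to show that $D(x)-x^wD(-1/x)=S_n^m(x)$ for almost all $x>0$. Take an irrational $x>0$ for which $A(x)$ and $A(-1/x)$ converge absolutely. Indexing the second series by $\left(\begin{smallmatrix}-b&a\\-d&c\end{smallmatrix}\right)$ gives
$$A(x)-x^wA(-1/x)=\frac12\sum_{\gamma\in H_m}\omega_\gamma\,p_\gamma(x),$$
where, with $U=ax+b$ and $V=cx+d$,
$$2\omega_\gamma=\mathbf 1_{ac\ne0}\big(\operatorname{sgn}(aU)-\operatorname{sgn}(cV)\big)+\mathbf 1_{bd\ne0}\big(\operatorname{sgn}(bU)-\operatorname{sgn}(dV)\big).$$

Suppose first that $abcd\ne0$. Since $x>0$, we have $\operatorname{sgn}(aU)+\operatorname{sgn}(bU)=1+\operatorname{sgn}(ab)$, and similarly for $V$. So $2\omega_\gamma=\operatorname{sgn}(ab)-\operatorname{sgn}(cd)$. These matrices therefore contribute the first sum in (2).

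If $\gamma$ has two zero entries, then $\omega_\gamma=0$. The table lists the matrices with exactly one zero entry up to sign, which absorbs the factor $\frac12$. In it, $a,d>0$, $ad=m$, and $j$ is a nonzero integer.

| $\gamma$ | range where $\omega_\gamma\ne0$ | $\omega_\gamma p_\gamma(x)$ in that range |
|---|---|---|
| $\left(\begin{smallmatrix}0&-d\\a&-j\end{smallmatrix}\right)$ | $0<j<ax$ | $(-1)^nd^{\tilde n}(ax-j)^n$ |
| $\left(\begin{smallmatrix}a&-j\\0&d\end{smallmatrix}\right)$ | $0<j<ax$ | $-d^n(ax-j)^{\tilde n}$ |
| $\left(\begin{smallmatrix}d&0\\-j&a\end{smallmatrix}\right)$ | $0<j<a/x$ | $x^wd^{\tilde n}(a/x-j)^n$ |
| $\left(\begin{smallmatrix}j&-a\\d&0\end{smallmatrix}\right)$ | $0<j<a/x$ | $-(-1)^nx^wd^n(a/x-j)^{\tilde n}$ |

The identity $\beta_n(y+1)-\beta_n(y)=y^n$ gives $\sum_{0<j<y}(y-j)^n=\beta_n(y)-\bar\beta_n(y)$ for $y>0$, and likewise for $\tilde n$. So the table contributes
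$$(G-\bar G)(x)+(-1)^nx^w(G-\bar G)(1/x).$$
The remaining part $\bar G+C$ of $D$ contributes
$$\bar G(x)+(-1)^nx^w\bar G(1/x)+C(1-x^w).$$
The three contributions add up to (2). This proves (i).

### Step 4. Proof of (ii) and (iii)

By Theorem A, we may write $T_mR_j=\sum_{i\in I}\tau_{ij}R_i$ for $j\in I$. Taking even period polynomials and using (i) gives
$$S_j^m=\sum_{i\in I}\tau_{ij}S_i^1 .$$
The real polynomials $S_i^1=-P_{R_i}^+$, $i\in I$, are linearly independent by Section 2, so their Gram matrix is invertible. Pairing the displayed identity with each of them proves (ii).

Now let $n$ be odd. The condition $abcd<0$ means that $ad=\mu$ and $bc=\mu-m$ with $0<\mu<m$. Using the symmetries $\gamma\mapsto-\gamma$ and $(b,c)\mapsto(-b,-c)$, the first term of (2) becomes the sum of $p_\gamma(x)+p_\gamma(-x)$ over such matrices with $a,b>0$. By the binomial theorem, the coefficient of $x^{w-\nu}$ in $p_\gamma$ is
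$$a^{\tilde n-\nu}b^{\nu-n}\sum_s\binom{\tilde n}{\nu-s}\binom ns(ad)^s(bc)^{n-s}.$$
Summing over $a\mid\mu$, over $b\mid m-\mu$, and over $\mu$ gives the first term of (iii). The expansion $B_j(x)=\sum_\nu\binom j\nu B_{j-\nu}x^\nu$ gives $G(x)=-\sum_\nu g_\nu x^\nu$, and (2) then yields the other terms. ∎

*Example.* For $w=10$ and $n=5$, the coefficients of $x^2$ in $S_5^1$ and $S_5^2$ are $\frac16$ and $-10+6=-4$. Their ratio is $-24$, the eigenvalue of $T_2$ on $\Delta$.

*Remark on normalization.* The arXiv text of [F] names the basis in (ii) as $\kappa_nR_n$, written there as $c_{w,n}R_{w,n}$. Part (i) shows that this factor should be omitted. As a check in weight 12, the coefficients of $x^2$ in $S_3^1$ and $S_5^1$ are $-\frac5{24}$ and $\frac16$. Their ratio equals $r_3(\Delta)/r_5(\Delta)=-\frac54$, with no binomial factor. In the basis $(\kappa_nR_n)$, the matrix of $T_m$ is the conjugate of the matrix in (ii) by $\operatorname{diag}(\kappa_n)$, so characteristic polynomials are unaffected.
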